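\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coroll}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Asymptotic enumeration of SYK graphs of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fusy, Lionni and Tanasa estimated the number of graphs of the colored Sachdev--Ye--Kitaev (SYK) model that have $2n$ vertices and a fixed order $\delta$ in the $1/N$ expansion. We prove an asymptotic formula that holds uniformly over all possible orders. Over the same range we find an asymptotic equivalent for the number of colored graphs that are not SYK graphs. We also show that the topology known to be typical at fixed order remains typical if and only if $\delta=o(n)$.
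\end{abstract}

\maketitle

\section{Introduction}

The $1/N$ expansion of the colored SYK model is indexed by edge-colored graphs, and the power of $1/N$ carried by a graph is called its order \cite{BLT,Gur}. Fusy, Lionni and Tanasa \cite{FLT} counted these graphs asymptotically when the order is fixed. Their proof reduces the graphs of a given order to finitely many kernels, and gives no information when the order grows with the size. At the other extreme, Carrance \cite{Car} studied random colored graphs with no constraint on the order. We are not aware of an earlier estimate for a prescribed unbounded order.

The corresponding question has been answered for some related families. For connected labelled graphs, Bender, Canfield and McKay \cite{BCM} gave a formula that covers every value of the excess. For unicellular maps, of which SYK graphs are a higher-dimensional analogue, the case of genus proportional to the size is treated in \cite{ACCR}, and all regimes are treated in \cite{EFLW}. Here we give such a formula for SYK graphs.

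\subsection{Colored graphs and their order}
An integer $q\ge3$ is fixed throughout.

\begin{definition}
A \emph{colored graph} is a connected graph $G$ with edges colored by $0,\dots,q$, each color class being a perfect matching. It is \emph{rooted} by choosing an oriented color-0 edge. If it is bipartite, the origin of the root is taken to be black. The \emph{0-residues} of $G$ are the components of the graph $G_{\hat0}$ formed by the colors $1,\dots,q$. We call $G$ an \emph{SYK graph} if it has a single 0-residue.
\end{definition}

\begin{definition}
Let $F_0(G)$ be the total number of cycles with colors $\{0,i\}$, for $1\le i\le q$. If $G$ has $2n$ vertices, its \emph{order} is $\delta=(q-1)n+1-F_0(G)$.
\end{definition}

The order ranges from $0$ to $(q-1)(n-1)$. The graph $G_{\hat0}$ is dual to a triangulation of dimension $q-1$, and it is said to \emph{represent} the underlying piecewise-linear (PL) space.

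\subsection{Statement of the main results}
Among rooted bipartite graphs with $2n$ vertices and order $\delta$, let $g_{n,\delta}$ count the colored graphs and $c_{n,\delta}$ the SYK graphs. Let $\tilde g_{n,\delta}$ and $\tilde c_{n,\delta}$ be the counts without the bipartiteness condition. By \cite[Thm.~1.1]{FLT}, for fixed $\delta$ the numbers $g_{n,\delta}$, $c_{n,\delta}$, $2^{-\delta}\tilde g_{n,\delta}$ and $2^{-\delta}\tilde c_{n,\delta}$ are asymptotic to\footnote{This is the value of $\gamma$ derived in \cite[Sec.~3.2]{FLT}. In the statement of the theorem in the arXiv version, it is misprinted with $q+1$ in place of $q$.}
\begin{equation}\label{fixed}
\kappa_\delta\, n^{3(\delta-1)/2}\gamma^n,\qquad \gamma=\frac{q^q}{(q-1)^{q-1}},\qquad
\kappa_\delta=\frac{2^{(3-7\delta)/2}m_\delta}{\Gamma(\frac{3\delta-1}2)}\Big(\frac{(q-1)^3}q\Big)^{\frac{\delta-1}2}\quad(\delta\ge1).
\end{equation}
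Here $\kappa_0=\sqrt{q/(2\pi(q-1)^3)}$, $m_1=1$ and $m_\delta=(6\delta-8)m_{\delta-1}+\sum_{k=1}^{\delta-1}m_km_{\delta-k}$.

For $\theta>0$ put
\[
\chi(\theta)=\frac{\coth\theta-\coth q\theta}2,\qquad \lambda(\theta)=q-1-2q\theta\chi(\theta),\qquad p(\theta)=\frac{e^{2\theta}-1}{e^{2q\theta}-1}.
\]
We have $\chi'<0$ because $\sinh q\theta>q\sinh\theta$, and $\lambda'>0$ because $\theta\coth\theta$ is strictly convex. The function $\chi$ decreases from $\infty$ to $0$, and $\lambda$ increases from $0$ to $q-1$. Given $n$ and $\delta\ge1$, define $\theta,x,p,F$ by
\begin{equation}\label{param}
\lambda(\theta)=\delta/n,\qquad x=n\chi(\theta),\qquad p=p(\theta),\qquad F=(q-1)n+1-\delta .
\end{equation}
We also need three correction factors, each of which tends to $1$ when its argument tends to infinity:
\[
\Gamma^*(x)=\frac{\Gamma(x)\,e^x}{\sqrt{2\pi}\,x^{x-1/2}},\qquad
w_\delta=\frac{4\pi\, m_\delta}{3\sqrt\delta\;\Gamma(\frac{3\delta-1}2)}\Big(\frac{3\delta}{32e}\Big)^{\delta/2},\qquad
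\rho_F=\frac{\sqrt{2\pi}\,(F-1)^{F-q+1/2}}{e^{F-1}(F-q)!}.
\]

\begin{theorem}\label{main}
As $n\to\infty$, uniformly for $1\le\delta\le(q-1)(n-1)$, each of the numbers $g_{n,\delta}$, $c_{n,\delta}$, $2^{-\delta}\tilde g_{n,\delta}$ and $2^{-\delta}\tilde c_{n,\delta}$ is asymptotic to
\begin{equation}\label{formula}
\frac{w_\delta\,\rho_F}{\Gamma^*(x)^q}\cdot\frac{(1-qp)\,e^{-q\theta}}{2\pi\sinh\theta\,\sqrt{2\chi(\theta)\lambda'(\theta)}}\cdot\frac{x^{\delta-1}e^{-\delta}}{\big(p(1-p)^{q-1}\big)^n}.
\end{equation}
\end{theorem}

In the remaining case $\delta=0$, all four numbers equal $\frac1{qn+1}\binom{qn+1}n$. The theorem shows in particular that \eqref{fixed} holds for $\delta=o(\sqrt n)$ and breaks down at the scale $\sqrt n$.

\begin{coroll}\label{cor}
For $\delta=o(n)$,
\[
c_{n,\delta}=\kappa_\delta\, n^{3(\delta-1)/2}\gamma^n\exp\Big(-\frac{q^2+11q+1}{20q(q-1)}\,\frac{\delta^2}n+O\Big(\frac{\delta^3}{n^2}\Big)+o(1)\Big).
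\]
\end{coroll}

Our second theorem sharpens the statement that almost every colored graph is an SYK graph.

\begin{theorem}\label{second}
Every colored graph of order less than $q-1$ is an SYK graph. As $n\to\infty$, uniformly for $q-1\le\delta\le(q-1)(n-1)$,
\[
g_{n,\delta}-c_{n,\delta}\sim\frac{n\,g_{n-1,\delta-q+1}}{(1-p)^q},\qquad
\tilde g_{n,\delta}-\tilde c_{n,\delta}\sim\frac{n\,\tilde g_{n-1,\delta-q+1}}{(1-p)^q}.
\]
In both cases the proportion of non-SYK graphs lies between two positive constant multiples of $n(\delta/n^3)^{(q-1)/2}$. In particular it is $O(n^{2-q})$.
\end{theorem}

Finally, we find the exact range of validity of \cite[Thm.~5.12]{FLT}, which concerns fixed $\delta$.

\begin{theorem}\label{topo}
Let $G$ be a uniformly random rooted bipartite colored graph with $2n$ vertices and order $\delta=\delta(n)$. The probability that $G_{\hat0}$ represents the connected sum $\#_\delta(\cS^1\times\cS^{q-2})$ tends to $1$ if and only if $\delta=o(n)$.
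\end{theorem}

The proofs do not use kernels. We give each graph the weight $x^{F_0}$, and observe in Section~\ref{s2} that the total weight in size $n$ is a moment of the Thorin measure of a product of $q$ gamma variables. In Section~\ref{s3} we estimate this measure uniformly in $x$, and then recover $g_{n,\delta}$ from a local limit theorem. Section~\ref{s4} treats the SYK condition by counting the ways of dividing the 0-residues into two groups. Section~\ref{s5} contains the proof of Theorem~\ref{topo}.

The letters $C,c$ denote positive constants depending only on $q$, and $a\asymp b$ means $cb\le a\le Cb$. We prove uniform statements by considering an arbitrary sequence of parameters, and we pass to subsequences freely.

\section{Encoding by permutations}\label{s2}

\subsection{The bipartite case}
Label the color-0 edges by $1,\dots,n$. Let $\alpha_i(j)$ be the color-0 edge reached from the black end of $j$ along color $i$. This identifies labelled bipartite colored graphs with transitive tuples $(\alpha_1,\dots,\alpha_q)$ of permutations, and $F_0$ with their total number of cycles. Each rooted graph corresponds to $(n-1)!$ tuples. The \emph{constellation} $S$ of a tuple \cite{Lio,FLT} has a white vertex for each point and a color-$i$ vertex for each cycle of $\alpha_i$, adjacent to the points of that cycle. Its cycle rank is the order of the graph.

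For $x>0$, give a permutation with $f$ cycles the weight $x^f$. The total weight in size $n$ is $(x)_n=x(x+1)\cdots(x+n-1)$, and the normalized weights form the Ewens law. Put
\[
a_n=\frac{(x)_n^q}{n!},\qquad g_n=g_n(x)=\sum_\delta g_{n,\delta}\,x^{(q-1)n+1-\delta},\qquad \Theta=z\frac d{dz}.
\]
By the exponential formula, the formal series $A=\sum_{n\ge0}a_nz^n$ and $\cG=\sum_{n\ge1}g_nz^n$ satisfy
\begin{equation}\label{log}
\cG=\Theta A/A .
\end{equation}
We write $t_c=x^{1-q}/\gamma$.

\subsection{The non-bipartite case}\label{nonbip}
Take the pairs $\{j,-j\}$, $1\le j\le n$, as color-0 edges. Give the weight $2^{-n}(2x)^f$ to a perfect matching that forms $f$ cycles with them. Inserting the pairs one at a time shows that the total weight is again $(x)_n$. A rooted graph has $2^{n-1}(n-1)!$ labellings with root $(1,-1)$, and their total weight is $(n-1)!\,2^{-\delta}x^{F_0}$. So the same series apply, and we recover the identity $\tilde g_{n,\delta}=2^\delta g_{n,\delta}$ of \cite{FLT}.

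\subsection{Two exact expressions}
The first expression is an analogue of Spencer's formula for connected graphs \cite{Spe}. Related path expansions appear in \cite{Cori,PSZ}.

Explore a tuple from the root, numbering the points as they are discovered. In \emph{round} $k$, reveal $\alpha_1(k),\dots,\alpha_q(k)$ in $q$ \emph{steps}. A step is \emph{new} if it discovers a point and \emph{old} otherwise. Its \emph{height} is $h=m-k$, where $m$ is the number of points known before the step. For a transitive tuple, the new steps form a $q$-ary tree $T$ with $n$ nodes. This tree determines the heights $h_1,\dots,h_M\in[0,n)$ of the $M=(q-1)n+1$ old steps.

\begin{lemma}\label{tree}
We have $g_n=\sum_T\prod_{j=1}^M(x+h_j)$, and this also holds for $q=2$. Consequently $g_{n,\delta}\le C^nn^\delta$, and $g_n\asymp xn^{-3/2}t_c^{-n}$ as long as $n^3/x^2$ stays bounded.
\end{lemma}

\begin{proof}
At a step of color $i$ and height $h$, there are $h+1$ known points with no revealed preimage under $\alpha_i$. Exactly one of them closes a cycle. This gives the formula. The number of trees is $g_{n,0}$, which is at most $\gamma^n$ and is $\asymp n^{-3/2}\gamma^n$. The bound on $g_{n,\delta}$ follows.

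If $W$ is the width of $T$, then $h_j\le2W$, so the product lies between $x^M$ and $x^Me^{2MW/x}$. A uniform $T$ is a conditioned critical Galton--Watson tree with binomial offspring. Hence $\bP(W\ge y)\le Ce^{-cy^2/n}$ by \cite[Thm.~1.1]{ADJ}, and $\bE e^{2MW/x}$ is bounded when $n^3/x^2$ is.
\end{proof}

For the second expression, let $\xi$ be a product of $q$ independent gamma variables of shape $x$, so that $\bE\xi^n=(x)_n^q$. Gamma densities are hyperbolically completely monotone. This property is preserved by independent products, and it implies that the law is a generalized gamma convolution (\cite[Ch.~5]{Bon}; see also \cite[Sec.~2]{BB}). Since the support of $\xi$ starts at $0$, this means that
\begin{equation}\label{thorin}
L(\zeta):=\bE e^{-\zeta\xi}=\exp\Big(-\int_0^\infty\log(1+\zeta/\tau)\,U(d\tau)\Big)\qquad(\zeta\ge0)
\end{equation}
for a positive measure $U$, called the Thorin measure. The Taylor series of $L$ at $0^+$ is $A(-\zeta)$. Differentiating $\log L$ and using \eqref{log}, we obtain, with $U(\tau)=U((0,\tau])$,
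\begin{equation}\label{moment}
g_n=\int_0^\infty\tau^{-n}\,U(d\tau)=n\int_0^\infty U(\tau)\,\tau^{-n}\,\frac{d\tau}\tau .
\end{equation}
For $q=2$, representations of this kind were obtained by Martin and Kearney \cite{MK}.

\section{Enumeration of colored graphs of arbitrary order}\label{s3}

Until Section~\ref{s33}, the parameter $x>0$ is arbitrary.

\subsection{Saddle-point analysis}
For $\ell>0$, define $\theta$ by $x=\ell\chi(\theta)$, and put
\[
s=e^{-2\theta},\qquad v=\frac\ell{1-s^q},\qquad u=s^qv,\qquad t=\frac v{(x+v)^q}.
\]
Then $v-u=\ell$, $x+v=\ell/(1-s)$, $x+u=s(x+v)$ and $u/(x+u)=p(\theta)$. Thus $u<x/(q-1)<v$ are the two positive roots of $k=t(x+k)^q$. At fixed $x$, the number $t$ decreases from $t_c$ to $0$ as $\ell$ increases, so we may use either one as the parameter. Let
\[
D_u=1-\frac{qu}{x+u}=\frac{\sum_{j<q}(s^j-s^{q-1})}{\sum_{j<q}s^j},\qquad
D_v=\frac{qv}{x+v}-1=\frac{\sum_{j<q}(1-s^j)}{\sum_{j<q}s^j},
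\]
where $j$ starts at $0$. Let $\nu=x+\ell$, $\varepsilon=\ell/\nu$ and $\Delta=\ell^3/\nu^2$. The formulas above give
\begin{equation}\label{orders}
v\asymp\nu,\quad s\asymp\frac x\nu,\quad t\asymp\nu^{1-q},\quad D_u\asymp D_v\asymp1-s\asymp\varepsilon,\quad
-\frac{d\ell}{d\log t}=\frac u{D_u}+\frac v{D_v}\asymp\frac{\nu^2}\ell .
\end{equation}
If $x$ and $\ell$ change by factors $1+o(1)$, then so do $\theta,s,1-s,u,v,D_u,D_v$ and $\Gamma^*(x)$.

Define
\[
\Phi(k)=\int_0^k\log\frac{t(x+j)^q}j\,dj,\qquad E(\ell)=\Phi(v)-\Phi(u)-\ell\log t=\int_u^v\log\frac{(x+j)^q}j\,dj .
\]
The critical points of $\Phi$ are $u$ and $v$. At both of them $\Phi(k)=qx\log(1+k/x)-(q-1)k$, and we have $\Phi''(u)=-D_u/u$ and $\Phi''(v)=D_v/v$. Hence
\begin{equation}\label{E}
E=-\ell\lambda(\theta)-\ell\log t,\qquad \partial_\ell E=-\log t,\qquad\partial_\ell^2E\asymp\ell/\nu^2,\qquad\partial_xE=2q\theta .
\end{equation}
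Since $E(0)=0$, it follows that $\Phi(u)-\Phi(v)=\ell\,\partial_\ell E-E\asymp\Delta$.

The interpolation $a(k)=\Gamma(x+k)^q/(\Gamma(x)^q\Gamma(k+1))$ of $a_k$ satisfies, for $\Re k>0$,
\begin{equation}\label{stirling}
a(k)t^k=\frac{\Gamma^*(x+k)^q}{\Gamma^*(x)^q\,\Gamma^*(k)}\Big(\frac x{x+k}\Big)^{q/2}\frac{e^{\Phi(k)}}{\sqrt{2\pi k}} .
\end{equation}
Recall that $\Gamma^*(k)\to1$ as $\Re k\to\infty$. On the positive axis, $\Gamma^*$ is decreasing and $\Gamma^*(x)\asymp\max(1,x^{-1/2})$.

\begin{lemma}\label{U}
As $\Delta\to\infty$, uniformly in $x>0$,
\[
U(t)\sim\widehat U(t):=\frac{s^{q/2}}{2\pi\,\Gamma^*(x)^q}\sqrt{\frac{D_u}{D_v}}\;e^{\Phi(v)-\Phi(u)} .
\]
\end{lemma}

\begin{proof}
Mellin inversion gives $L(\zeta)=\frac1{2\pi i}\int\Gamma(-k)\Gamma(k+1)a(k)\zeta^kdk$ along $\Re k=-x/2$. This integral continues $L$ to $|\arg\zeta|<(q+1)\pi/2$. Move the line to $\Re k=K$, where $K\in(v-1,v]$ lies in $\frac12+\mathbb Z$. By the reflection formula,
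\begin{equation}\label{MB}
L(te^{-i\pi})=\sum_{0\le k<K}a_kt^k+\frac i2\int_{\mathbb R}(1+\tanh\pi y)f(y)\,dy,\qquad f(y)=a(K+iy)\,t^{K+iy}.
\end{equation}
Since $f(-y)=\overline{f(y)}$, the imaginary part of \eqref{MB} is $\frac12\int f$. The real part differs from the sum by at most $\int|f|$.

\emph{The integral.} By concavity of $\arctan$, for $y\ge0$,
\[
\frac d{dy}\Re\Phi(K+iy)=\arctan\frac yK-q\arctan\frac y{x+K}\le-\Big(q-\frac{x+K}K\Big)\arctan\frac y{x+K}.
\]
The bracket is at least $D_v-O(1/v)\ge c\varepsilon$. Put $y=\eta\sqrt{v/D_v}$. Then $|f(y)|\le Cf(0)e^{-c\min(\eta^2,|\eta|)}$. Since $\Phi'''=O(v^{-2})$ for $\Re k\ge v/2$, we also have $\Phi(K+iy)-\Phi(v)\to-\eta^2/2$ for fixed $\eta$. Dominated convergence gives
\begin{equation}\label{int}
\int f\sim\int|f|\sim\Gamma^*(x)^{-q}\Big(\frac x{x+v}\Big)^{q/2}D_v^{-1/2}e^{\Phi(v)} .
\end{equation}

\emph{The sum.} We claim that
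\begin{equation}\label{sum}
\sum_{k<K}a_kt^k\sim\Big(\frac x{x+u}\Big)^{q/2}D_u^{-1/2}e^{\Phi(u)} .
\end{equation}
The second divided difference of $t(x+\cdot)^q$ at $u,k,v$ is at least $t(x+v)^{q-2}\asymp1/v$. Therefore
\begin{equation}\label{drop}
1-\frac{t(x+k)^q}k\ge c\,\frac{(k-u)(v-k)}{kv}\qquad(u\le k\le v).
\end{equation}
The left side is at most $-\Phi'(k)$. Moreover $\Phi''\le-D_u/u$ on $(0,u]$. Integrating these two bounds gives
\[
\Phi(u)-\Phi(k)\ge c\,\varepsilon\,(k-u)^2/\max(k,u)\qquad(0\le k\le v).
\]

Suppose first that $u\to\infty$. Then $x\to\infty$. Also $u\varepsilon^3\to\infty$, because $u\asymp\nu$ if $s\ge\frac12$ and $\varepsilon\asymp1$ otherwise. The terms with $k<u/2$ sum to at most $ue^{\Phi(u)-c\varepsilon u}$, which is negligible. For the other terms put $k=u+\eta\sqrt{u/D_u}$. By \eqref{stirling}, their ratio to $a(u)t^u$ is at most $Ce^{-c\min(\eta^2,|\eta|)}$, and it is asymptotic to $e^{-\eta^2/2}$ for bounded $\eta$. This gives \eqref{sum}.

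Suppose next that $u\to u_0<\infty$. As $v\to\infty$, the quantities $s$, $u/x$ and $t$ tend to $0$, and $tx^q\to u_0$. So the right side of \eqref{sum} tends to $e^{u_0}$, and $a_kt^k\to u_0^k/k!$ for each $k$. The ratio of consecutive terms is $t(x+k)^q/(k+1)$. By \eqref{drop} it is at most $1-c$ on $[2u+1,v/2]$ and at most $1$ on $[v/2,v]$. The terms are thus $O(e^{-ck})$, and \eqref{sum} follows again.

\emph{Conclusion.} The ratio of \eqref{int} to \eqref{sum} is $O(e^{-c\Delta})$. Hence $\Re L(te^{-i\pi})>0$ whenever $\Delta$ exceeds some constant, that is, on an interval of values of $t$ starting at $0$. By \eqref{thorin}, $\Im\log L(-t-i0)=\pi\big(U(t)-\frac12U(\{t\})\big)$. On our interval this is a continuous determination of $\arg L(te^{-i\pi})$, and it tends to $0$ with $t$. Therefore $\pi U(t)=\arctan(\Im L/\Re L)$ there, and the lemma follows from \eqref{int} and \eqref{sum}.
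\end{proof}

From now on, the parameters are taken at $\ell=n$ unless stated otherwise.

\begin{prop}\label{real}
As $\Delta=n^3/(x+n)^2\to\infty$, uniformly in $x>0$,
\[
g_n(x)\sim\frac{n\,s^{q/2}D_u}{\Gamma^*(x)^q\sqrt{2\pi(uD_v+vD_u)}}\;e^{E(n)} .
\]
\end{prop}

\begin{proof}
Choose a constant $\Delta_0\ge1$ such that $U\le2\widehat U$ whenever $\Delta\ge\Delta_0$. The value $\Delta_0$ is reached at some $\ell_0\asymp1+x^{2/3}=o(n)$. Let $t_0>t$ be the corresponding value of the parameter $t$, and cut the last integral in \eqref{moment} at $t_0$.

For $\tau\le t_0$ write $\tau=te^{\eta\omega}$, where $\omega=(u/D_u+v/D_v)^{-1/2}\asymp\sqrt n/\nu\to0$. The exponent of $\widehat U(\tau)\tau^{-n}$ is $\Phi(v)-\Phi(u)-n\log\tau$, with $\Phi,u,v$ taken at $\tau$. Its derivative in $\log\tau$ is $\ell(\tau)-n$, so it is concave, with maximum $E(n)$ at $\eta=0$. For bounded $\eta$ we have $\ell(\tau)\sim n$ by \eqref{orders}, so the exponent is $E(n)-\eta^2/2+o(1)$. By concavity it is at most $E(n)-c|\eta|$ for $|\eta|\ge1$.

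By \eqref{orders}, the remaining factor of $\widehat U(\tau)$ is $\asymp\Gamma^*(x)^{-q}(x^{q-1}\tau)^{q/(2q-2)}$. It is therefore at most $Ce^{\omega|\eta|}$ times its value at $t$. By dominated convergence, the range $\tau\le t_0$ contributes
\[
(1+o(1))\sqrt{2\pi}\,n\omega\,\widehat U(t)\,t^{-n},
\]
which is the stated expression. The same bounds give $\widehat U(t_0)t_0^{-n}\le C\widehat U(t)t^{-n}$.

For $\tau>t_0$ we use $U(\tau)\le g_m\tau^m$ with $m=\lceil x^{2/3}\rceil=o(n)$. We have $g_mt_0^m\le C\min(1,x)^q$, by Lemma~\ref{tree} if $x\ge1$ and by $g_1=x^q$ otherwise. Also $\widehat U(t_0)\asymp\min(1,x)^q$. So this range contributes at most $\frac n{n-m}g_mt_0^{m-n}\le C\widehat U(t)t^{-n}$. This is negligible because $n\omega\asymp\sqrt\Delta$.
\end{proof}

We record two consequences. First, \eqref{E} gives
\begin{equation}\label{ratio}
g_{n+1}/g_n\sim1/t\qquad(\Delta\to\infty).
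\end{equation}
Second, if $x=o(n)$, then comparison with \eqref{stirling} gives $g_n\sim na_ne^{\Phi(v)-\Phi(n)-\Phi(u)}$. Here $0\le\Phi(u)\le u\asymp x^q/n^{q-1}$ and $\Phi(n)-\Phi(v)=O(u^2/n)$. So the probability that $q$ independent Ewens permutations form a transitive tuple is
\begin{equation}\label{trans}
\frac{g_n}{na_n}=\exp\big(O(x^q/n^{q-1})+o(1)\big)\qquad(x=o(n)).
\end{equation}

\subsection{A local limit theorem}
Let $\bP_{n,x}$ give probability $x^{F_0}/g_n$ to each rooted bipartite colored graph with $2n$ vertices. Put
\[
b=x\partial_xE=2q\theta x=n(q-1-\lambda),\qquad \sigma^2=\sigma(n,x)^2=(x\partial_x)^2E=-n\lambda'\chi/\chi' .
\]
As $\theta\to0$ we have $\sigma^2\sim2n\lambda$, and as $\theta\to\infty$ we have $\sigma^2\sim b$. Hence
\begin{equation}\label{sigma}
\sigma^2\asymp\min(b,n\lambda)\asymp\begin{cases}n^3/x^2&\text{if }x\ge n,\\ x\log(2n/x)&\text{if }x\le n.\end{cases}
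\end{equation}
In particular $\sigma^2\le C\Delta\le Cn$.

\begin{prop}\label{llt}
If $\sigma\to\infty$, then $\sqrt{2\pi}\,\sigma\,\bP_{n,x}(F_0=f)=e^{-(f-b)^2/(2\sigma^2)}+o(1)$ uniformly in $f$. Consequently $\bP_{n,x}(F_0=f)\le C/\sigma(n,x)$ for all $n,x,f$.
\end{prop}

\begin{proof}
For fixed real $y$, Proposition~\ref{real} gives $g_n(xe^{y/\sigma})/g_n(x)=\exp(by/\sigma+y^2/2+o(1))$. Thus $(F_0-b)/\sigma$ converges to a standard normal variable, with all its moments.

To pass to a local statement we extract Bernoulli variables, a standard device (see \cite{DM}). By Lemma~\ref{tree}, given the tree $T$, the variable $F_0$ is a sum of independent Bernoulli variables with means $x/(x+h_j)$. Let $\mu$ and $V$ be its conditional mean and variance. Then $|\bE e^{iyF_0}|\le\bE e^{-2Vy^2/\pi^2}$ for $|y|\le\pi$. By Fourier inversion, it suffices to show that
\begin{equation}\label{V}
\bP_{n,x}(V<c'\sigma^2)=o(1/\sigma)\qquad\text{for some }c'>0.
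\end{equation}
By Chebyshev's inequality, $|\mu-b|\le\frac12\min(b,n\lambda)$ outside an event of probability $O(\sigma^{-2})$. Since $V\ge\frac x{x+n}(M-\mu)$ and $M-b=n\lambda+1$, this proves \eqref{V} when $x/n$ is bounded below.

Now let $x=o(n)$, so that $1+x=o(b)$ and $b=o(n)$. If $Z$ is the number of steps of height less than $x$, then $V\ge(\mu-Z)/2$. Let $Q_k$ be the height of the first step of round $k$, and let $r=b/(10q)$. If $Q_k\ge x$ for all $k\in[r,n-r]$, then $Z\le b/4$.

We bound the probability of the opposite event for independent Ewens permutations. For these, given the past, a step of height $h$ in round $m$ is new with probability $(n-m-h)/(n-m+x)$. Suppose that the exploration reaches a round $k\in[r,n-r]$ with $Q_k<x$. Let $j$ be minimal such that $Q_m\le(n-m)/10$ for all $m\in[j,k]$. Since $Q$ decreases by at most $1$ per round, either $j=1$ or $k-j\ge(n-k)/10-1-x$. In both cases $k-j\ge\min(k,n-k)/20$.

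Rounds $j,\dots,k-1$ contain at least $3(k-j)$ steps, each new with conditional probability at least $\frac23$. However, only $k-j+Q_k-Q_j\le\frac32(k-j)$ of them are new. For given $j$ and $k$, Azuma's inequality bounds the probability of this by $e^{-c(k-j)}$. The sum over $j$ and $k$ is $O(e^{-cb})$. By \eqref{trans}, conditioning on transitivity multiplies it by $e^{o(b)}$ only. This proves \eqref{V}.
\end{proof}

\subsection{The asymptotics of $g_{n,\delta}$}\label{s33}
Choose $x$ as in \eqref{param}, so that $b=F-1$. Direct substitution gives
\[
D_u=1-qp,\qquad tx^{q-1}=p(1-p)^{q-1},\qquad uD_v+vD_u=n\Big(1-\frac{q\sinh^2\theta}{\sinh^2q\theta}\Big)=-2n\chi'\sinh^2\theta .
\]
Together with \eqref{E}, these identities show that \eqref{formula} equals the expression in Proposition~\ref{real} multiplied by $w_\delta\rho_F\,x^{-F}/\sqrt{2\pi\sigma^2}$. On the other hand $g_{n,\delta}=g_nx^{-F}\,\bP_{n,x}(F_0=F)$. It suffices to consider three regimes.

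\emph{(I) $\delta\to\infty$ and $F\to\infty$.} Then $\sigma\to\infty$. Propositions~\ref{real} and \ref{llt} give \eqref{formula} without the factor $w_\delta\rho_F$.

\emph{(II) $F$ is constant.} Then $x\to0$, $qx\log n\to b$ and $\sigma^2\to b$. By \eqref{trans}, the conditioning on transitivity is negligible. The number of cycles of an Ewens permutation is a sum of independent Bernoulli variables with means $x/(x+j)$, $0\le j<n$. So $F_0-q$ converges to a Poisson variable of mean $b$, and $\bP_{n,x}(F_0=F)\sim\rho_F/\sqrt{2\pi\sigma^2}$. This gives \eqref{formula} without $w_\delta$.

\emph{(III) $\delta$ is constant.} As $\theta\to0$,
\begin{equation}\label{small}
\lambda=\frac{q^2-q}3\theta^2-\frac{q^4-q}{45}\theta^4+O(\theta^6),\qquad1-qp\sim(q-1)\theta,\qquad\chi\sim\chi_0:=\sqrt{\frac{(q-1)^3}{12q\lambda}}.
\end{equation}
The middle factor of \eqref{formula} tends to $\sqrt{3/2}/(2\pi)$, and $(p(1-p)^{q-1})^{-n}\sim\gamma^ne^{3\delta/2}$. By the definition of $w_\delta$, the known estimate \eqref{fixed} is then equivalent to \eqref{formula} without $\rho_F$.

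Stirling's formula gives $\rho_F\to1$ as $F\to\infty$. Comparing (I) and (III) along a sequence where $n$ grows fast enough with $\delta$ gives $w_\delta\to1$ as $\delta\to\infty$. So the omitted factors tend to $1$ in each regime. This proves Theorem~\ref{main} for $g_{n,\delta}=2^{-\delta}\tilde g_{n,\delta}$.

We will also use the estimates
\begin{equation}\label{point}
\bP_{n,x}(F_0=F)\asymp1/\sigma,\qquad\text{and}\qquad\bP_{n-1,x}(F_0=F)\asymp1/\sigma\quad\text{if }\delta\ge q-1.
\end{equation}
In regime (I) they follow from Proposition~\ref{llt}. Indeed $n\partial_nb=b-\sigma^2=O(n)$, so changing $n$ by $O(1)$ at fixed $x$ changes $b$ by $O(1)$. In regime (II) they follow from the Poisson limit, and in regime (III) from \eqref{fixed} and Lemma~\ref{tree}.

\begin{proof}[Proof of Corollary~\ref{cor}, given Theorem~\ref{main}]
For $1\le\delta=o(n)$, the ratio of \eqref{formula} to \eqref{fixed} is $(1+o(1))e^{n(J-J_0)}$, where
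\[
J=\lambda\log\chi-\lambda-\log\big(p(1-p)^{q-1}\big),\qquad J_0=\lambda\log\chi_0+\lambda/2+\log\gamma .
\]
The difference $J-J_0$ vanishes at $\lambda=0$. By \eqref{E} with $\ell=1$, its derivative in $\lambda$ is $\log(\chi/\chi_0)$. By \eqref{small} and $\chi=(q-1-\lambda)/(2q\theta)$, this derivative is $-\frac{q^2+11q+1}{10q(q-1)}\lambda+O(\lambda^2)$.
\end{proof}

\section{The connectivity condition at arbitrary order}\label{s4}

\subsection{Preliminary bounds}

\begin{lemma}\label{bounds}
The following hold uniformly in $x>0$.
\begin{enumerate}
\item[(a)] The ratio $g_{k+1}/g_k$ is nondecreasing in $k$ and is $\asymp(x+k)^{q-1}$. Moreover $[z^k]\cG^2\le C(x+k)g_k$.
\item[(b)] Fix $c_0>0$. For indices at most $x/c_0$, there are numbers $\Omega_k\ge t_c^{-k}$ with $\Omega_0=1$ and $\Omega_j\Omega_k\le\Omega_{j+k}$, such that $g_k\asymp xk^{-3/2}\Omega_k$ for $k\ge1$. The implied constants depend on $c_0$. For fixed $k$, we have $\Omega_kt_c^k\to1$ as $x\to\infty$.
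\item[(c)] For $1\le k\le n/2$, we have $g_kg_{n-k}\le Ck^{-3/2}g_1g_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sequence $g_k$ is log-convex by \eqref{moment}. For the upper bound on the ratio, apply \eqref{ratio} at the index $\lceil C(x+k)\rceil$ with $C$ large. Next, the relation $\Theta A=z(x+\Theta)^qA$ can be written as $\cG=z(x+\Theta+\cG)^q1$. All its terms are nonnegative, so $g_{k+1}\ge(x+k)^{q-1}g_k$ and $g_{k+1}\ge(x+k)^{q-2}[z^k]\cG^2$.

(b) Take $\Omega_k=(1+c_1k^3/x^2)e^{E(k)}$. The logarithm of the first factor has second derivative at least $-9c_1k/x^2$. By \eqref{E}, $\log\Omega_k$ is therefore convex for small $c_1$, and hence superadditive. Also $E(k)+k\log t_c\asymp k^3/x^2$. The estimate of $g_k$ now follows from Lemma~\ref{tree} when $k^3/x^2$ is bounded, and from Proposition~\ref{real} when it is large.

(c) By (a), increasing $k$ by one within $[1,n/2]$ multiplies $g_kg_{n-k}$ by at most $\min\{1,C((x+k)/n)^{q-1}\}$. Fix $c_0<\frac12$ so that this is at most $\frac12$ for $x,k\le c_0n$. If $x\le c_0n$, we obtain
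\begin{equation}\label{geom}
g_kg_{n-k}\le C_l\,e^{-ck}\Big(\frac{1+x}n\Big)^{(q-1)(l-1)}g_1g_{n-1}\qquad(1\le l\le k\le n/2),
\end{equation}
and we take $l=1$. If $x\ge c_0n$, then (b) gives $g_kg_{n-k}\le Ck^{-3/2}xg_n$, and (a) gives $xg_n\asymp g_1g_{n-1}$.
\end{proof}

\subsection{Splittings}
The next notion is the two-replica case of the usual way of keeping track of 0-residues; compare \cite{Gur}.

\begin{definition}
A \emph{splitting} assigns each 0-residue to one of two sides, left or right. It has \emph{width} $l$ if $2l$ color-0 edges join the two sides.
\end{definition}

We treat the bipartite case ($\beta=1$) and the general case ($\beta=\frac12$) together. Put
\[
H_l=\frac{z^lA^{(l)}}A,\qquad B_l=\frac{(\beta)_l^{q-1}}{l!\,(x)_l^q}\,H_l^2 .
\]
The series $H_l$ counts tuples with $l$ ordered marked points that meet every orbit. In particular, its coefficients are nonnegative.

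\begin{lemma}\label{split}
The series $B_l$ is the weighted exponential generating function of possibly disconnected graphs with a splitting of width $l$, in which every component meets both sides. Hence the rooted colored graphs with $2n$ vertices and order $\delta$ have at most $\beta^{-\delta}n[z^nx^F]B_l$ splittings of width $l\ge1$ in total, with equality for $l=1$.
\end{lemma}

\begin{proof}
First drop the condition on components. Suppose that $j$ color-0 edges lie on the left and $r$ on the right, and let $N=j+r+2l$. In the bipartite case, exactly $l$ of the crossing edges have their black end on the left. In both cases the vertices can be assigned to the sides in $N!/(j!\,r!\,l!\,(\beta)_l)$ ways.

Fix a color $i\ge1$. If $j=r=0$, choosing its matching on the left and then on the right gives total weight $(\beta)_l(x)_l$. Now insert the other color-0 edges one at a time. Each one either forms its own cycle, with weight $x$, or subdivides a color-$i$ edge of its side, with total weight $1$ per edge. So color $i$ contributes
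\begin{equation}\label{onecolor}
(\beta)_l\,(x)_l\,(x+l)_j\,(x+l)_r .
\end{equation}
Raising this to the power $q$ and summing over $j$ and $r$ gives $A^2B_l$. The factor $A^2$ accounts for the components that lie on one side. Each other component contains at least two crossing edges, so there is only one of them when $l=1$.
\end{proof}

The polynomial $[z^k]H_l$ has degree at most $(q-1)k+l$ in $x$, since there are at most $l$ orbits. So $[z^n]B_l$ has degree at most $(q-1)n-(q-2)l$. A splitting of width $l\ge1$ therefore forces $\delta\ge1+(q-2)l\ge q-1$. This is the first assertion of Theorem~\ref{second}.

We now show that widths other than $1$ are negligible. It suffices to do so for $\beta=1$.

\begin{lemma}\label{narrow}
For fixed $l\ge2$, we have $[z^n]B_l=O(g_{n-1}/n)$ uniformly in $x>0$.
\end{lemma}

\begin{proof}
We have $H_1=\cG$ and $H_{l+1}=(\Theta-l+\cG)H_l$. Induction and Lemma~\ref{bounds}(a) give, for all $k,l\ge1$,
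\begin{equation}\label{H}
[z^k]H_l\le\big(C(x+k)\big)^{l-1}g_k .
\end{equation}
This coefficient vanishes for $k<l$. Hence
\[
[z^n]B_l\le\frac{C_l\,(x+n)^{l-1}}{x^q(1+x)^{q(l-1)}}\sum_{l\le k\le n/2}(x+k)^{l-1}g_kg_{n-k}.
\]
Apply Lemma~\ref{bounds}(c) if $x\ge c_0n$, and \eqref{geom} otherwise. Since $g_1=x^q$, both give $O(n^{-(q-2)(l-1)}g_{n-1})$.
\end{proof}

\begin{lemma}\label{wide}
There is $l_0$ such that $\sum_{l>l_0}[z^n]B_l=O(g_{n-1}/n)$ uniformly for $1/n\le x\le n^2$.
\end{lemma}

\begin{proof}
Fix an integer $m\ge0$. Put $N=n+2m$, $\Lambda_l=(x)_l/l!$ and $r_j=(x)_j(x)_{N-j}/(x)_N$. Then $r_j$ is nonincreasing for $j\le N/2$, and $a_ja_{N-j}=a_N\binom Njr_j^q$. The identity $AH_l=z^lA^{(l)}$ gives $a_m[z^k]H_l\le l!\binom{k+m}la_{k+m}$. Therefore
\begin{equation}\label{embed}
[z^n]B_l\le\frac{2a_N}{a_m^2}\sum_{l\le k\le N/2}\binom Nk\binom kl\binom{N-k}l\Big(\frac{r_k}{\Lambda_l}\Big)^q .
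\end{equation}

Let $\alpha$ be an Ewens permutation of $N$ points. Consider the symmetric matrix $P(I,J)=\bP(\alpha(I)=J)$, indexed by $k$-element sets. By \eqref{onecolor}, $P(I,J)=r_k/\Lambda_l$ when $|I\setminus J|=l$. The permutation module on $k$-sets is the sum of the irreducible modules of shapes $(N-j,j)$, $0\le j\le k$, which have dimension at most $\binom Nj$. The weighted sum of all permutations acts on an irreducible module as the product of $x+\text{content}$ over its boxes \cite{Juc}. So $P$ acts on the $j$-th summand as $(x)_{N-j}(x-1)_j/(x)_N$, which has modulus at most $nr_j$ because $x\ge1/n$. Computing the trace of $P^2$ in two ways gives
\[
\binom Nk\binom kl\binom{N-k}l\Big(\frac{r_k}{\Lambda_l}\Big)^2\le n^2\sum_{j\le k}\binom Njr_j^2 .
\]
Substituting in \eqref{embed}, we obtain
\begin{equation}\label{spectral}
[z^n]B_l\le\frac{2n^2a_N}{a_m^2}\sum_{l\le k\le N/2}\Big(\frac{r_k}{\Lambda_l}\Big)^{q-2}\sum_{j\le k}\binom Njr_j^2 .
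\end{equation}
In the rest of the proof, the exponents $C$ do not depend on $l_0$.

\emph{The case $x\le n^{1/4}$.} Take $m=0$. The ratio of consecutive terms of the inner sum is $\phi(j)/\phi(n-1-j)$, where $\phi(j)=(x+j)^2/(j+1)$. This ratio is at most $1$, because $\phi$ is convex and $\phi(0)\le\sqrt n\le\phi(n-1-j)$. So the inner sum is at most $n$. We also have $\Lambda_l\ge x/l\ge n^{-2}$ and $r_k\le r_{l_0}=O(n^{-3l_0/4})$, while $a_n=O(g_n)$ by \eqref{trans}. Thus $[z^n]B_l=O(n^{C-3l_0/4}g_n)$ for $l>l_0$.

\emph{The case $x\ge n^{1/4}$.} Take $m=\lfloor u\rfloor$. Using $r_k\le r_j$ and $\Lambda_l\ge\Lambda_{l_0}\ge n^{l_0/4}/l_0!$ in \eqref{spectral}, we get
\[
[z^n]B_l=O\Big(n^{C-l_0/4}\max_j\frac{a_ja_{N-j}}{a_m^2}\Big).
\]
We claim that $\Phi(j)+\Phi(u+v-j)$ is maximal on $[0,u+v]$ at $j=u$. If $\Phi'(j)=\Phi'(j')$ with $j<j'$, then $(j,j')$ is the pair $(u,v)$ attached to the same $x$ and some value of $\theta$. The sum $u+v=2x/(\tanh q\theta\coth\theta-1)$ increases strictly with $\theta$, starting from $2x/(q-1)$. So $u$ is the only critical point of our function in $(0,\frac{u+v}2)$, and $\Phi''(\frac{u+v}2)>0$. The function thus increases near $0$ and has a strict local minimum at the midpoint, which proves the claim.

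By \eqref{stirling}, $a_jt^j=n^{O(1)}e^{\Phi(j)}$ for $j\le N$. Moreover $\Phi$ varies by $O(\log n)$ on unit subintervals of $[0,u+v]$, and $0\le u+v-N<2$. So the maximum above is at most $n^Ce^{E(n)}$. By Proposition~\ref{real} and Lemma~\ref{bounds}(b), $e^{E(n)}\le n^Cg_n$.

In both cases the sum over $l_0<l\le n/2$ is $O(n^{C-l_0/4}g_n)$. Since $g_n\le n^Cg_{n-1}$, it suffices to take $l_0$ large.
\end{proof}

\subsection{Proof of Theorems~\ref{main} and \ref{second}}
Let $\delta'=\delta-q+1\ge0$. Choose $x$ as in \eqref{param}, so that $1/n\le x\le n^2$ for large $n$. Put $z_*=p(1-p)^{q-1}=tx^{q-1}$. Since $B_1=\beta^{q-1}x^{-q}\cG^2$, the number of splittings of width $1$ is
\[
\beta^{-\delta'}n\sum_{k=1}^{n-1}Y_k,\qquad Y_k=[x^{F+q}]\,g_kg_{n-k}=\sum_dg_{k,d}\,g_{n-k,\delta'-d}.
\]
Note that $Y_k=Y_{n-k}$. By \eqref{point}, $Y_1=g_{n-1,\delta'}\asymp x^{-F}g_{n-1}/\sigma$. For $k\le n/2$, Proposition~\ref{llt} and \eqref{sigma} show that each monomial of $g_{n-k}$ carries at most a fraction $C/\sigma$ of its value. The same then holds for $g_kg_{n-k}$. By Lemma~\ref{bounds}(c),
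\begin{equation}\label{dom}
Y_k\le Ck^{-3/2}Y_1\qquad(k\le n/2).
\end{equation}

Fix $k\ge2$ and $d$ with $g_{k,d}\ne0$, and put $j=(q-1)(k-1)-d\ge0$. By Lemma~\ref{bounds}(a),
\[
\frac{g_{n-k,\delta'-d}}{g_{n-1,\delta'}}=\frac{x^jg_{n-k}}{g_{n-1}}\cdot\frac{\bP_{n-k,x}(F_0=F-j)}{\bP_{n-1,x}(F_0=F)}=O\big(\nu^{-d}(x/\nu)^j\big).
\]
This tends to $0$ if $d\ge1$. If $d=0$, it equals $z_*^{k-1}+o(1)$. Indeed, in regime (I) this follows from \eqref{ratio} and Proposition~\ref{llt}; in regime (II) both sides tend to $0$; and in regime (III) it follows from \eqref{fixed}.

The series $R=1+\sum_{k\ge1}g_{k,0}z^k$ satisfies $R=1+zR^q$. Since $p<1/q$, its value at $z_*$ is $1/(1-p)$. By \eqref{dom} and dominated convergence,
\[
\frac12\sum_{k=1}^{n-1}Y_k\sim Y_1\sum_{k\ge1}g_{k,0}\,z_*^{k-1}=\frac{Y_1}{(1-p)^q}.
\]

\emph{Upper bound.} By Lemmas~\ref{split}--\ref{wide}, the number of splittings of width at least $2$ is
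\[
O(\beta^{-\delta}x^{-F}g_{n-1})=O(\beta^{-\delta'}\sigma Y_1)=o(\beta^{-\delta'}nY_1).
\]
A non-SYK graph has at least two splittings of positive width. So there are at most $(1+o(1))\beta^{-\delta'}nY_1(1-p)^{-q}$ such graphs. Moreover \eqref{point} gives $Y_1/g_{n,\delta}\asymp g_{n-1}/g_n\asymp\nu^{1-q}$, where $\nu=x+n\asymp\sqrt{n^3/\delta}$. Hence $c_{n,\delta}\sim g_{n,\delta}$ and $\tilde c_{n,\delta}\sim\tilde g_{n,\delta}$ uniformly in $\delta$. This completes the proof of Theorem~\ref{main}.

\emph{Lower bound.} The factorization of $B_1$ corresponds to cutting the two crossing edges and closing up each side with a marked color-0 edge. This operation preserves the 0-residues. If both resulting graphs are SYK graphs, the original graph has two 0-residues, and hence exactly two splittings of positive width. So for fixed $k_0$ and large $n$,
\[
g_{n,\delta}-c_{n,\delta}\ge\frac n2\sum_{k,d}c_{k,d}\,c_{n-k,\delta'-d}\ge n\sum_{k\le k_0}g_{k,0}\,c_{n-k,\delta'},
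\]
and the same holds with tildes. We have just shown that $c_{n-k,\delta'}=(1-o(1))g_{n-k,\delta'}$, and likewise with tildes. Letting $n\to\infty$ and then $k_0\to\infty$ proves Theorem~\ref{second}. \qed

\section{Topological structure of random SYK graphs of growing order}\label{s5}

\subsection{A sufficient condition}

\begin{definition}
A connected constellation $S$ is \emph{tame} if the following hold.
\begin{enumerate}
\item[(i)] For each color $i$, deleting the color-$i$ vertices leaves a forest $S_{\hat\imath}$.
\item[(ii)] No set of $k\ge2$ white vertices spans, together with its neighbors, a connected subgraph of cycle rank greater than $k/2$.
\end{enumerate}
\end{definition}

To \emph{erase} a white vertex is to remove the corresponding point from its $q$ cycles. Erasing preserves (i) and (ii). We use the following facts from \cite[Lemmas 5.6, 5.8, 5.9 and Thm.~5.10]{FLT}, which rest on the dipole and handle theorems of crystallization theory. Let $G$ be a bipartite SYK graph satisfying (i). Then $G_{\hat0}$ represents a PL manifold. Erasing a white vertex adjacent to $q-1$ leaves does not change this manifold. Erasing one adjacent to exactly $q-2$ leaves removes a connected summand $\cS^1\times\cS^{q-2}$, provided that the result is an SYK graph.

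\begin{lemma}\label{tame}
If the constellation of $G$ is tame, then $G$ is an SYK graph and $G_{\hat0}$ represents $\#_\delta(\cS^1\times\cS^{q-2})$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being the sphere. For $n\ge2$ we look for a white vertex that is adjacent to at least $q-2$ leaves and whose erasure leaves $S$ connected.

Any white vertex adjacent to $q-1$ leaves will do. If there is none, deleting the leaves of $S$ gives a graph of minimum degree at least $2$. Take a $2$-edge-connected component $B$ of this graph that is incident to at most one bridge. It has $k\ge2$ white vertices, some number $e$ of edges, and at most $e/2$ colored vertices. By (ii), $e/2-k+1\le k/2$, so $e\le3k-2$. Thus at least two white vertices have degree $2$ in $B$. One of them is not on the bridge, and it has the required properties.

By induction, erasing this vertex gives an SYK graph. The two vertices of $G$ that were removed are adjacent in $G_{\hat0}$, so $G$ is an SYK graph too. The order drops by $0$ if there were $q-1$ leaves, and by $1$ if there were $q-2$. The facts recalled above complete the induction.
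\end{proof}

\subsection{The case $\delta=o(n)$}
Trees are tame, so let $1\le\delta=o(n)$. With $x$ as in \eqref{param}, we have $n/x\asymp\sqrt{\delta/n}\to0$. By Lemma~\ref{tame}, the next lemma proves one direction of Theorem~\ref{topo}.

\begin{lemma}
The constellation of $G$ is tame with probability $1-O(n/x)$.
\end{lemma}

\begin{proof}
\emph{Condition (ii).} Consider transitive tuples with a distinguished set of $k$ points that spans a connected subgraph of cycle rank $d$. Inserting the other points one at a time shows that their exponential generating function is $\frac1kg_{k,d}\,x^{(q-1)k+1-d}H_k/(x)_k^q$. By \eqref{H} and Lemma~\ref{tree}, the expected number of such sets under $\bP_{n,x}$ is at most $C^k(k/x)^{d-1}$. If $k\ge2$ and $d>k/2$, then $d-1\ge\max(1,k/3)$. Since $k/x\le n/x\to0$, the sum over these $k$ and $d$ is $O(1/x)$. By \eqref{point}, conditioning on $F_0=F$ multiplies it by $O(\sigma)=O(\sqrt n)$.

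\emph{Condition (i).} By symmetry it suffices to consider $S_{\hat q}$. Let $e_k$ be the analogue of $g_k$ for $q-1$ permutations, with its leading term removed, and let $\gamma'$ be the analogue of $\gamma$. By Lemma~\ref{tree}, for $k\le n$,
\[
e_k\le\gamma'^{\,k}x^{(q-2)k+1}\big((1+k/x)^{qk}-1\big)\le qk^2(\gamma'+o(1))^kx^{(q-2)k}.
\]
Consider transitive tuples with a distinguished component of $S_{\hat q}$ that has $k$ white vertices and is not a tree. Since $(x)_{k+r}=(x)_r(x+r)_k$, their exponential generating function is
\[
\frac{e_k}k\,z^k\,\frac{(x+\Theta)_kA}A=\frac{e_k}k\,z^k\,(x+\Theta+\cG)_k\,1 .
\]
As a polynomial in $x$, its coefficient of $z^n$ is dominated by
\begin{equation}\label{comp}
\frac{e_k}k\sum_{j_1+\dots+j_k=n-k}g_{j_1}\cdots g_{j_k},\qquad\text{where }g_0:=x+n .
\end{equation}
By Lemma~\ref{bounds}(b) and dominated convergence,
\[
\Sigma:=\sum_{j=0}^n\frac{g_j}{x\Omega_j}\longrightarrow1+\sum_{j\ge1}g_{j,0}\gamma^{-j}=\frac q{q-1}.
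\]

If $k\le n/2$, each term of \eqref{comp} has an index $j\ge n/(2k)$. For this index $g_j\le Cx(k/n)^{3/2}\Omega_j$. By Proposition~\ref{llt} and \eqref{sigma}, each monomial of $g_j$ carries at most a fraction $Ck^{3/2}/\sigma$ of its value. So each monomial of \eqref{comp} has value at most
\[
Ck^3e_k\,(x\Sigma)^k\,n^{-3/2}\,\Omega_{n-k}/\sigma .
\]
This bound also holds for $k>n/2$, because then $\sigma n^{3/2}=O(k^2)$. We have $\Omega_{n-k}\le t_c^k\Omega_n$ and $g_{n,\delta}x^F\asymp xn^{-3/2}\Omega_n/\sigma$. The expected number of components of $S_{\hat q}$ that are not trees is therefore at most
\[
C\,\frac nx\sum_{k\ge1}k^5\Big(\frac{q\gamma'}{(q-1)\gamma}+o(1)\Big)^k .
\]
Now $\frac q{(q-1)\gamma}$ is the value of $y(1-y)^{q-2}$ at $y=\frac1q$. The maximum of this function on $[0,1]$ is $1/\gamma'$, attained only at $y=\frac1{q-1}$. So the sum is bounded.
\end{proof}

\subsection{The case of linear order}
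Suppose that $\delta/n$ tends to a positive limit along a subsequence. We show that the probability in Theorem~\ref{topo} stays away from $1$.

If $G_{\hat0}$ represents a connected manifold, its loops generate the fundamental group. Each component formed by the colors $2,\dots,q$ lies in the open star of a vertex of the triangulation, which is contractible. As there are $n$ edges of color $1$, the group has at most $n$ generators. This rules out $\#_\delta(\cS^1\times\cS^{q-2})$ when $\delta>n$.

So assume $\delta\le n$, in which case $x\asymp n$. By Proposition~\ref{llt} and Lemma~\ref{bounds}(a), $g_{n-j,\delta-d}\asymp n^{-d}g_{n,\delta}$ for fixed $j$ and $d$. Consider the following tuple of order $1$ on $k$ points:
\[
\tau=\big(\mathrm{id},(12),(12)\big),\ k=2,\ \text{if }q=3;\qquad
\tau=\big((23),(12),(13),\mathrm{id},\dots,\mathrm{id}\big),\ k=3,\ \text{if }q\ge4.
\]
A \emph{pendant copy} of $\tau$ is a copy attached to the rest of the tuple by inserting its point $1$ into a cycle of $\alpha_1$. Each pendant copy is cut off by a bridge of $S$, so distinct copies are disjoint when $n>2k$. Their number $X$ satisfies
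\[
\bE X=\frac{n\,g_{n-k,\delta-1}}{g_{n,\delta}}\asymp1,\qquad\bE X(X-1)=\frac{n(n-2k+1)\,g_{n-2k,\delta-2}}{g_{n,\delta}}=O(1).
\]
Hence $\bP(X>0)$ is bounded away from $0$. Assume that $X>0$ and that $G_{\hat0}$ is connected.

If $q\ge4$, the colors $1,2,3$ contain a subdivision of $K_{3,3}$. The link of the dual simplex of codimension $3$ is then not a sphere, so $G_{\hat0}$ does not represent a manifold.

If $q=3$, then $G_{\hat0}$ represents a surface, say of genus $h$. Each component of each $S_{\hat\imath}$ yields at least one bicolored cycle of $G_{\hat0}$. The graphs $S_{\hat1},S_{\hat2},S_{\hat3}$ have $3n+2F$ vertices and $6n$ edges in total, and $S_{\hat1}$ contains a cycle. So they have more than $2F-3n$ components. Euler's formula gives $2-2h>2F-4n=2-2\delta$, that is, $h<\delta$. This completes the proof of Theorem~\ref{topo}. \qed

\section*{Concluding remarks}

The three results known at fixed order have different ranges of validity. The estimate \eqref{fixed} breaks down when $\delta$ reaches the scale $\sqrt n$, the description of the topology fails at the scale $n$, and SYK graphs predominate at every order. We have not obtained a rate of convergence in Theorem~\ref{main}, because Proposition~\ref{real} is proved for real $x$ only. Our estimates are also not uniform in $q$.

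\begin{thebibliography}{99}
\bibitem{ADJ} L. Addario-Berry, L. Devroye and S. Janson, Sub-Gaussian tail bounds for the width and height of conditioned Galton--Watson trees, \emph{Ann. Probab.} 41 (2013).
\bibitem{ACCR} O. Angel, G. Chapuy, N. Curien and G. Ray, The local limit of unicellular maps in high genus, \emph{Electron. Commun. Probab.} 18 (2013).
\bibitem{BB} A. Behme and L. Bondesson, A class of scale mixtures of gamma$(k)$-distributions that are generalized gamma convolutions, arXiv:1507.04017.
\bibitem{BCM} E. A. Bender, E. R. Canfield and B. D. McKay, The asymptotic number of labeled connected graphs with a given number of vertices and edges, \emph{Random Structures Algorithms} 1 (1990).
\bibitem{Bon} L. Bondesson, \emph{Generalized Gamma Convolutions and Related Classes of Distributions and Densities}, Lecture Notes in Statistics 76, Springer, 1992.
\bibitem{BLT} V. Bonzom, L. Lionni and A. Tanasa, Diagrammatics of a colored SYK model and of an SYK-like tensor model, leading and next-to-leading orders, arXiv:1702.06944.
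\bibitem{Car} A. Carrance, Uniform random colored complexes, arXiv:1705.11103.
\bibitem{Cori} R. Cori, Indecomposable permutations, hypermaps and labeled Dyck paths, arXiv:0812.0440.
\bibitem{DM} B. Davis and D. McDonald, An elementary proof of the local central limit theorem, \emph{J. Theoret. Probab.} 8 (1995).
\bibitem{EFLW} A. Elvey Price, W. Fang, B. Louf and M. Wallner, Bivariate asymptotics via random walks: application to large genus maps, arXiv:2506.06924.
\bibitem{FLT} \'E. Fusy, L. Lionni and A. Tanasa, Combinatorial study of graphs arising from the Sachdev--Ye--Kitaev model, \emph{European J. Combin.} 86 (2020); arXiv:1810.02146.
\bibitem{Gur} R. Gurau, Quenched equals annealed at leading order in the colored SYK model, \emph{EPL} 119 (2017), 30003.
\bibitem{Juc} A.-A. A. Jucys, Symmetric polynomials and the center of the symmetric group ring, \emph{Rep. Math. Phys.} 5 (1974).
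\bibitem{Lio} L. Lionni, Colored discrete spaces: higher dimensional combinatorial maps and quantum gravity, arXiv:1710.03663.
\bibitem{MK} R. J. Martin and M. J. Kearney, An exactly solvable self-convolutive recurrence, arXiv:1103.4936.
\bibitem{PSZ} M. P\'etr\'eolle, A. D. Sokal and B.-X. Zhu, Lattice paths and branched continued fractions, \emph{Mem. Amer. Math. Soc.} 291 (2023).
\bibitem{Spe} J. Spencer, Enumerating graphs and Brownian motion, \emph{Comm. Pure Appl. Math.} 50 (1997).
\end{thebibliography}

\end{document}
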